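\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\DeclareMathOperator{\scal}{Scal}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cp}{\mathcal{C}_+^\infty}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\dv}{\,d\mathrm{vol}_g}
\newcommand{\inp}[2]{\left\langle#1,#2\right\rangle}

\begin{document}

\title{A short proof of local well-posedness for the Einstein-Dirac parabolic flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sire and Xu introduced a flow of Yamabe type driven by a Dirac eigenspinor. They proved that it is locally well posed for generic initial data if the Dirac operator has no rigid eigenspaces. We give a short proof of their theorem, which uses neither generic simplicity of eigenvalues nor linear parabolic theory. The proof also shows that the assumption on rigid eigenspaces can be dropped.
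\end{abstract}

\tableofcontents

\section{Introduction}

One way to look for a metric of constant scalar curvature in a conformal class is to follow Hamilton's Yamabe flow, see \cite{Ye, Brendle}. On a spin manifold the total scalar curvature can be coupled to a spinor field, and the critical points of the coupled functional solve the Einstein-Dirac equation \cite{KF}. This note concerns a flow designed for the conformal version of that equation.

Let $(M,g,\sigma)$ be a closed spin manifold of dimension $m\geq3$ with Dirac operator $D_g$, and put
\[
p=\frac2{m-2},\qquad c_m=\frac{4(m-1)}{m-2},\qquad L_g=-c_m\Delta_g+\scal_g .
\]
Among the metrics $u^{2p}g$, the Einstein-Dirac problem takes the form
\[
L_gu=\frac{\lambda}{m-2}|\psi|^2u^{p-1},\qquad D_g\psi=\lambda u^p\psi,
\]
see \cite{MM19} for the case $m=3$. Sire and Xu \cite{SX} proposed to keep the second equation as a constraint and to let $u$ evolve. With the notation
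\[
E(u)=\int_MuL_gu\dv,\qquad \rho(u,\psi)=\frac{|\psi|^2}{\int_Mu^p|\psi|^2\dv},
\]
their \emph{Einstein-Dirac flow} is
\begin{equation}\label{flow}
\left\{
\begin{aligned}
&\frac{\partial u^{\frac{m+2}{m-2}}}{\partial t}=-\frac{m+2}{m-2}\Big[L_gu-E(u)\,\rho(u,\psi)\,u^{p-1}\Big],\\
&D_g\psi=\lambda u^p\psi .
\end{aligned}
\right.
\end{equation}
A \emph{smooth solution} on $[0,T)$ is a triple $(u,\lambda,\psi)$ satisfying \eqref{flow}, where $u>0$ and $\psi$ are smooth on $M\times[0,T)$, $\lambda$ is a smooth real function of $t$, and $\psi(t)\not\equiv0$ for each $t$. We call $\rho(u,\psi)$ the \emph{density} of $\psi$.

Following Canzani \cite{Canzani}, an eigenspace of dimension at least two is called \emph{rigid} if all its elements of unit $L^2$-norm have the same pointwise length. Let $\Cp$ be the space of smooth positive functions on $M$, with the $C^\infty$-topology. The main theorem of \cite{SX} (Theorem 1.2 there) says that if $D_g$ has no rigid eigenspaces, then \eqref{flow} has a unique short-time smooth solution for every $u_0$ in a residual subset of $\Cp$ and every initial eigenpair with nonzero eigenvalue. We prove this with no assumption on $D_g$.

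\begin{Thm}\label{main}
Let $(M,g,\sigma)$ be a closed spin manifold of dimension $m\geq3$. There is a residual set $\mathcal G\subset\Cp$ with the following property. Let $u_0\in\mathcal G$, and let $D_g\psi_0=\lambda_0u_0^p\psi_0$ with $\lambda_0\neq0$ and $\psi_0\not\equiv0$. Then:
\begin{itemize}
\item[$(1)$] For some $T>0$, the flow \eqref{flow} has a smooth solution on $[0,T)$ with initial data $(u_0,\lambda_0,\psi_0)$.
\item[$(2)$] Any other smooth solution with these data has the same $u$, the same $\lambda$ and the same density on the common interval of existence.
\item[$(3)$] Exactly one smooth solution on $[0,T)$ with these data satisfies, at every time,
\begin{equation}\label{gauge}
\int_Mu^p(\partial_t\psi,\varphi)\dv=0\quad\text{for all }\varphi\in\ker(D_g-\lambda u^p).
\end{equation}
\end{itemize}
\end{Thm}

The system \eqref{flow} is unchanged when $\psi$ is multiplied by a nonvanishing function of $t$, so the spinor itself can be unique only after a normalization such as \eqref{gauge}. For $m=3$, Theorem \ref{main} also gives the second result of \cite{SX} (Theorem 1.3 there).

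The proof in \cite{SX} starts from the generic simplicity of eigenvalues, due to Dahl \cite{Dahl} for $m=3$ and to Canzani \cite{Canzani} in the absence of rigid eigenspaces. It then develops existence and regularity theory for nonlocal linear parabolic equations, and shows that the flow defines a $C^1$ map between parabolic Sobolev spaces. Existence follows from the inverse function theorem, along the lines of \cite{MaMa}, and uniqueness from a separate energy estimate.

Two observations replace these steps. The first is that the eigenvalue need not be simple. It is enough that it does not split when $u$ varies, and this is generic because the boundary of a closed set is nowhere dense. If a nonzero eigenvalue does not split, then all its eigenspinors have the same density, which is all that the evolution of $u$ depends on. Rigid eigenspaces are therefore harmless. The second is that the density is as regular as $u$, at each fixed time. Consequently one energy inequality, applied directly to Galerkin approximations of the nonlinear equation, gives existence and smoothness. The same inequality gives uniqueness.

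Several ingredients come from earlier work. The reduction to a scalar nonlocal equation is that of \cite{SX}. For the Dirac-harmonic map flow, Chen, Jost, Sun and Zhu \cite{CJSZ} likewise solve the constraint first, and Wittmann \cite{Wittmann} solves it on closed manifolds, for a simple kernel, by projecting the initial spinor with a resolvent integral. We use the same device. Such integrals, and the normalization \eqref{gauge}, are classical in perturbation theory \cite{Kato}. Lemma \ref{lem:density} is the contrapositive of the splitting criterion of \cite{Dahl, Canzani}, which follows a method of Bleecker and Wilson \cite{BW}; we include its short proof. Approximation combined with Sobolev energy estimates is a standard method for parabolic equations, see \cite[Chapter 15]{Taylor}.

Section \ref{sec:notations} fixes notation and lists the textbook facts that we use. Section \ref{sec:eigen} treats the eigenvalue problem, and Section \ref{sec:parabolic} solves a class of nonlocal parabolic equations. Theorem \ref{main} is proved in Section \ref{sec:flow}.

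\section{Basic notations}\label{sec:notations}

We write $H^k$ for the Sobolev space of order $k$ of functions or spinors, $\|\cdot\|_k$ for its norm, and $|\cdot|_\infty$ for the supremum norm. Recall that $H^{k+1}\subset H^k$ is compact and that $H^k\subset C^j$ if $k-j>m/2$. On real functions we use the inner products
\[
\inp vw_k=\int_Mv\,\Lambda^kw\dv,\qquad \Lambda=1-\Delta_g .
\]
By elliptic regularity they define the usual spaces. The norms increase with $k$, and $\|\Lambda w\|_k=\|w\|_{k+2}$. We have $\inp vw_k=\int_MX_kv\cdot X_kw\dv$, where $X_k$ is the differential operator of order $k$ given by
\[
X_{2j}v=\Lambda^jv,\qquad X_{2j+1}v=(\Lambda^jv,\nabla\Lambda^jv).
\]

Put $k_0=m+2$. For $k\geq k_0$,
\begin{align}
\|av\|_j&\leq C\|a\|_k\|v\|_j\qquad(0\leq j\leq k),\label{product}\\
\|X_k(av)-aX_kv\|_0&\leq C\|a\|_k\|v\|_{k-1},\label{commutator}
\end{align}
and \eqref{product} also holds for spinors. Indeed, the Leibniz rule leads to terms $\nabla^ia\otimes\nabla^lv$ with $i+l\leq j$, where in \eqref{commutator} we have $j=k$ and $i\geq1$. If $i<k-m/2$, then $|\nabla^ia|_\infty\leq C\|a\|_k$. Otherwise $l\leq j-2-m/2$, and $|\nabla^lv|_\infty\leq C\|v\|_{j-1}$. In both cases we take the other factor in $L^2$.

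A \emph{ball} about $u_0\in\Cp$ will always mean a set
\[
B=\{u\in C^0(M):|u-u_0|_\infty<r\},\qquad 0<r<\min u_0 .
\]
For $k\geq k_0$, the set $B\cap H^k$ is open and convex in $H^k$.

\begin{Def}
A map from $B\cap H^{k_0}$ to functions or spinors is \emph{of order zero on $B$} if, for every $k\geq k_0$, it restricts to a $C^\infty$ map $B\cap H^k\to H^k$ that sends bounded sets to bounded sets.
\end{Def}

By \eqref{product}, sums and products of such maps are of order zero. So is $u\mapsto u^s$ for every $s\in\R$. It is bounded on bounded sets by the chain rule, because in each product of derivatives of $u$ that occurs, all factors but one have order at most $k/2<k-m/2$. It is smooth because the binomial series for $(u+h)^s=u^s(1+h/u)^s$ converges in the algebra $H^k$ for small $h$.

Finally we recall some elliptic theory, see \cite[Chapter III]{LM}. For $j\geq0$,
\begin{equation}\label{elliptic}
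\|\varphi\|_{j+1}\leq C\big(\|D_g\varphi\|_j+\|\varphi\|_0\big),
\end{equation}
and $D_g:H^{j+1}\to H^j$ is Fredholm of index zero. If multiplication by a function $b$ is bounded on $H^j$, then it is compact from $H^{j+1}$ to $H^j$. Hence $b-D_g:H^{j+1}\to H^j$ is invertible whenever it is injective.

For $u\in\Cp$, let $\Sigma_u$ be the set of eigenvalues $\lambda$ of the problem $D_g\psi=\lambda u^p\psi$, \emph{not} repeated according to multiplicity. It is the spectrum of the self-adjoint elliptic operator $u^{-p/2}D_gu^{-p/2}$. Thus $\Sigma_u$ is a closed discrete subset of $\R$, and the eigenspaces $\ker(D_g-\lambda u^p)$ are finite-dimensional spaces of smooth spinors. They form an orthogonal decomposition of $L^2$ for the hermitian product $\int_Mu^p(\psi,\varphi)\dv$.

\section{Perturbation of the eigenvalue problem}\label{sec:eigen}

\subsection{The spectral projection}

Let $u_0\in\Cp$ and $\lambda_0\in\Sigma_{u_0}$. We say that a bounded open interval $I\ni\lambda_0$ \emph{isolates} $\lambda_0$ if $\overline I\cap\Sigma_{u_0}=\{\lambda_0\}$. Given such an $I$ and $u\in\Cp$, let $P(u)$ be the projection, in the decomposition above, onto the sum of the eigenspaces with eigenvalue in $I$.

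\begin{Lem}\label{lem:projection}
There is a ball $B$ about $u_0$ on which $P$ extends to a family of bounded operators on $L^2$ such that:
\begin{itemize}
\item[$(1)$] $\|P(u)-P(u_0)\|_{L^2\to L^2}\leq\frac12$ for all $u\in B$;
\item[$(2)$] for every smooth spinor $\varphi$, the map $u\mapsto P(u)\varphi$ is of order zero on $B$.
\end{itemize}
\end{Lem}

\begin{proof}
Let $\gamma$ be the positively oriented circle with diameter $\overline I$. For $z\in\gamma$ the operator $zu_0^p-D_g:H^1\to L^2$ is injective, hence invertible. Since $\gamma$ is compact, the Neumann series gives a ball $B$ such that $(zu^p-D_g)^{-1}$ exists and is continuous and bounded for $(z,u)\in\gamma\times B$. Set
\[
P(u)=\frac1{2\pi i}\oint_\gamma(zu^p-D_g)^{-1}u^p\,dz .
\]
On an eigenspinor with eigenvalue $\mu$ the integrand acts as $(z-\mu)^{-1}$, so for smooth $u$ this agrees with the previous definition. After shrinking $B$, (1) holds by continuity.

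Let $k\geq k_0$, $u\in B\cap H^k$ and $z\in\gamma$. The operator $zu^p-D_g:H^{k+1}\to H^k$ is injective, hence invertible. Inversion of operators is smooth, so
\[
\chi=(zu^p-D_g)^{-1}u^p\varphi\in H^{k+1}
\]
depends smoothly on $(z,u)$. Moreover, $\|\chi\|_0$ is bounded independently of $(z,u)$, and $D_g\chi=u^p(z\chi-\varphi)$. By \eqref{elliptic} and \eqref{product},
\[
\|\chi\|_{j+1}\leq C\|u^p\|_k\big(\|\chi\|_j+\|\varphi\|_j\big)+C\|\chi\|_0\qquad(0\leq j\leq k).
\]
By induction on $j$, $\|\chi\|_k$ is bounded in terms of $\|u\|_k$. Integrating over $\gamma$ gives (2).
\end{proof}

If two projections are at distance less than one, each is injective on the range of the other. Hence, for smooth $u\in B$,
\begin{equation}\label{iso}
P(u)\ \text{maps}\ \ker(D_g-\lambda_0u_0^p)\ \text{isomorphically onto the range of}\ P(u).
\end{equation}
In particular $\Sigma_u\cap I$ is not empty.

\subsection{Eigenvalues that do not split}

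\begin{Def}
An eigenvalue $\lambda_0\in\Sigma_{u_0}$ \emph{does not split} if there is an open interval $I\ni\lambda_0$ such that $\Sigma_u\cap I$ has at most one point for all $u$ in a neighborhood of $u_0$ in $\Cp$.
\end{Def}

\begin{Lem}\label{lem:generic}
The set $\mathcal G$ of all $u_0\in\Cp$ at which no eigenvalue splits is residual.
\end{Lem}

\begin{proof}
For an open interval $I$ with rational endpoints, let
\[
Z_I=\{u\in\Cp:\ \Sigma_u\cap I\text{ has at most one point}\}.
\]
Suppose that $\Sigma_u\cap I$ has two points, and isolate them by disjoint subintervals of $I$. By \eqref{iso}, both subintervals meet $\Sigma_v$ for all $v$ near $u$. Thus $Z_I$ is closed, and its boundary $\partial Z_I$ is closed and nowhere dense.

Let $u_0$ lie in none of the countably many sets $\partial Z_I$, and let $\lambda_0\in\Sigma_{u_0}$. Choose $I$ with rational endpoints isolating $\lambda_0$. Then $u_0\in Z_I\setminus\partial Z_I$ is an interior point of $Z_I$, so $\lambda_0$ does not split.
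\end{proof}

Now let $(\lambda_0,\psi_0)$ be an eigenpair for $u_0$ such that $\lambda_0\neq0$ does not split. Shrink $I$ so that it isolates $\lambda_0$ and $0\notin I$, and take $B$ from Lemma \ref{lem:projection}. There is an open neighborhood $\cO\subset B$ of $u_0$ in $\Cp$ on which $\Sigma_u\cap I$ consists of exactly one point $\lambda_u$. For $u\in\cO$, the range of $P(u)$ is $\ker(D_g-\lambda_uu^p)$. Put
\begin{equation}\label{pair}
\psi_u=P(u)\psi_0\quad(u\in B),\qquad\text{so that}\qquad
\lambda_u=\frac{\int_M(D_g\psi_u,\psi_u)\dv}{\int_Mu^p|\psi_u|^2\dv}\quad(u\in\cO).
\end{equation}
Note that $\psi_{u_0}=\psi_0$ and that $\|\psi_u\|_0\geq\frac12\|\psi_0\|_0$ on $B$.

\begin{Lem}\label{lem:density}
If $u\in\cO$, then all nonzero $\varphi\in\ker(D_g-\lambda_uu^p)$ have the same density $\rho(u,\varphi)$.
\end{Lem}

\begin{proof}
Let $h\in C^\infty(M)$. For small $s$ we have $u+sh\in\cO$. By Lemma \ref{lem:projection} and \eqref{pair}, $\varphi(s)=P(u+sh)\varphi$ and $\lambda(s)=\lambda_{u+sh}$ are smooth in $s$. They satisfy $\varphi(0)=\varphi$ and $D_g\varphi(s)=\lambda(s)(u+sh)^p\varphi(s)$. Differentiating at $s=0$ gives
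\[
(D_g-\lambda_uu^p)\varphi'(0)=\big(\lambda'(0)u^p+p\lambda_uu^{p-1}h\big)\varphi .
\]
The left side is $L^2$-orthogonal to $\varphi$, because $D_g-\lambda_uu^p$ is symmetric and annihilates $\varphi$. Since $\lambda_u\neq0$, we obtain
\[
\int_Mh\,u^{p-1}\rho(u,\varphi)\dv=-\frac{\lambda'(0)}{p\lambda_u}.
\]
The right side does not depend on $\varphi$, and $h$ is arbitrary.
\end{proof}

\section{A nonlocal quasilinear parabolic equation}\label{sec:parabolic}

Let $B$ be a ball of radius $r$ about $u_0\in\Cp$. Let $a$ and $F$ be maps of order zero on $B$ with values in real functions, and assume that $a(u)\geq\delta$ for a constant $\delta>0$. We consider the equation
\begin{equation}\label{model}
\partial_tu=Q(u):=-a(u)\Lambda u+F(u).
\end{equation}
For $k\geq k_0$, the map $Q:B\cap H^{k+2}\to H^k$ is smooth and bounded on bounded sets.

\begin{Prop}\label{prop:model}
\begin{itemize}
\item[$(1)$] For some $T>0$, equation \eqref{model} has a solution $u\in C^\infty(M\times[0,T])$ with values in $B$ and $u(0)=u_0$.
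\item[$(2)$] Two smooth solutions on an interval $[t_0,t_1]$ with values in $B$ coincide if they agree at $t_0$.
\end{itemize}
\end{Prop}

Both parts rest on the following inequality. Its useful feature is that $H^k$ bounds on the coefficients suffice for an estimate in $H^{k+1}$.

\begin{Lem}\label{lem:energy}
Let $k\geq k_0$, and let $a,w,f$ be smooth functions on $M$ with $a\geq\delta>0$. Then
\[
\inp{w}{-a\Lambda w+f}_{k+1}\leq C\big(\|a\|_k^2\|w\|_{k+1}^2+\|f\|_k^2\big),
\]
where $C$ depends only on $k$, $\delta$ and $(M,g)$.
\end{Lem}

\begin{proof}
Put $v=\Lambda w$. By \eqref{commutator}, the left side is
\[
\int_MX_kv\cdot X_k(-av+f)\dv\leq-\delta\|v\|_k^2+\|v\|_k\big(C\|a\|_k\|v\|_{k-1}+\|f\|_k\big).
\]
Now use $-\delta x^2+xy\leq y^2/(4\delta)$ and $\|v\|_{k-1}=\|w\|_{k+1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:model}: existence]
Let $\pi_n$ be the $L^2$-orthogonal projection onto the span of the first $n$ eigenfunctions of $\Lambda$. In every $H^k$ it is an orthogonal projection, and it tends strongly to the identity. In the finite-dimensional range of $\pi_n$, let $w_n$ be the maximal solution of the ordinary differential equation
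\[
w_n'=\pi_nQ(u_n),\qquad u_n=u_0+w_n\in B,\qquad w_n(0)=0 .
\]
We have $Q(u_n)=-a(u_n)\Lambda w_n+f_n$ with $f_n=F(u_n)-a(u_n)\Lambda u_0$. As $u_0$ is smooth, a bound on $\|w_n\|_k$ gives bounds on $\|a(u_n)\|_k$ and $\|f_n\|_k$. Hence, for $k\geq k_0$, Lemma \ref{lem:energy} yields
\begin{equation}\label{key}
\frac d{dt}\|w_n\|_{k+1}^2=2\inp{w_n}{Q(u_n)}_{k+1}\leq C_{k,K}\big(1+\|w_n\|_{k+1}^2\big)\quad\text{whenever }\|w_n\|_k\leq K,
\end{equation}
with $C_{k,K}>0$ independent of $n$.

Choose $\varepsilon\in(0,1]$ such that $\|w\|_{k_0+1}\leq\varepsilon$ implies $|w|_\infty\leq r/2$. As long as $\|w_n\|_{k_0+1}\leq\varepsilon$, inequality \eqref{key} gives $\|w_n(t)\|_{k_0+1}^2\leq2C_{k_0,1}t$. Therefore every $w_n$ exists and satisfies $\|w_n\|_{k_0+1}\leq\varepsilon$ on $[0,T]$, where $T=\varepsilon^2/(4C_{k_0,1})$.

If the $w_n$ are uniformly bounded in $H^k$ on $[0,T]$, then by \eqref{key} and Gronwall's lemma they are uniformly bounded in $H^{k+1}$ on the same interval. By induction they are bounded in every $H^k$, and then so are the derivatives $w_n'=\pi_nQ(u_n)$. By the theorems of Rellich and Arzel\`a-Ascoli and a diagonal argument, a subsequence of $(u_n)$ converges in $C([0,T],H^k)$ for every $k$. The limit $u$ satisfies $|u-u_0|_\infty\leq r/2$. Letting $n\to\infty$ in $w_n(t)=\pi_n\int_0^tQ(u_n)\,ds$, we get
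\[
u(t)=u_0+\int_0^tQ(u(s))\,ds .
\]
If $u\in C^j([0,T],H^k)$ for all $k$, this identity and the smoothness of $Q$ give $u\in C^{j+1}([0,T],H^k)$ for all $k$. Hence $u$ is smooth on $M\times[0,T]$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:model}: uniqueness]
Let $u,\tilde u$ be the two solutions, and put $w=u-\tilde u$ and $k=k_0$. Then
\[
\partial_tw=-a(u)\Lambda w+f,\qquad f=F(u)-F(\tilde u)-\big(a(u)-a(\tilde u)\big)\Lambda\tilde u .
\]
The segments joining $u(t)$ to $\tilde u(t)$, $t\in[t_0,t_1]$, form a compact subset of $B\cap H^k$, on which the derivatives of $a$ and $F$ are bounded. So $\|f\|_k\leq C\|w\|_k$, and Lemma \ref{lem:energy} gives $\frac d{dt}\|w\|_{k+1}^2\leq C\|w\|_{k+1}^2$. Since $w(t_0)=0$, we conclude that $w=0$.
\end{proof}

\section{The initial-value problem for the flow}\label{sec:flow}

\subsection{Reduction to a scalar equation}

Let $(\lambda_0,\psi_0)$ be an eigenpair for $u_0\in\Cp$ such that $\lambda_0\neq0$ does not split. Take $I$, $B$, $\cO$, $\lambda_u$ and $\psi_u$ as in Section \ref{sec:eigen}. Divide the first equation of \eqref{flow} by $\frac{m+2}{m-2}u^{2p}$ and write $L_g=c_m\Lambda-c_m+\scal_g$. With $\psi=\psi_u$, the equation becomes \eqref{model} for
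\begin{equation}\label{aF}
a(u)=c_mu^{-2p},\qquad F(u)=(c_m-\scal_g)\,u^{1-2p}+E(u)\,\rho(u,\psi_u)\,u^{-p-1}.
\end{equation}
The powers of $u$ and the map $u\mapsto\psi_u$ are of order zero on $B$. The functional $E$ is a bounded quadratic form on $H^1$, and the denominator $\int_Mu^p|\psi_u|^2\dv$ of the density has a positive lower bound on $B$. Thus $a$ and $F$ are of order zero on $B$. Since $a$ also has a positive lower bound, Proposition \ref{prop:model} applies.

\subsection{Local well-posedness}

Theorem \ref{main} follows from Lemma \ref{lem:generic} and the next statement.

\begin{Prop}\label{prop:flow}
Conclusions $(1)$--$(3)$ of Theorem \ref{main} hold whenever $\lambda_0\neq0$ does not split at $u_0$.
\end{Prop}

\begin{proof}
(1) Let $u$ be the solution of \eqref{model} given by Proposition \ref{prop:model}, with $a$ and $F$ as in \eqref{aF}. It is a continuous curve in $\Cp$, so after decreasing $T$ we have $u(t)\in\cO$ for all $t\in[0,T)$. Put $\lambda(t)=\lambda_{u(t)}$ and $\psi(t)=\psi_{u(t)}$. These are smooth by Lemma \ref{lem:projection} and \eqref{pair}, and $(u,\lambda,\psi)$ solves \eqref{flow} with the given data.

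(2) Let $(\tilde u,\tilde\lambda,\tilde\psi)$ be a smooth solution on $[0,\tilde T)$ with the same data. Let $\tau$ be the supremum of the times $t<\min\{T,\tilde T\}$ such that $(\tilde u,\tilde\lambda)=(u,\lambda)$ on $[0,t]$, and suppose that $\tau<\min\{T,\tilde T\}$. The two pairs agree at $\tau$ by continuity. Hence $\tilde u(t)\in\cO$ and $\tilde\lambda(t)\in I$ on some interval $[\tau,\tau']$ with $\tau<\tau'<\min\{T,\tilde T\}$. On this interval $\tilde\lambda=\lambda_{\tilde u}$, and so $\rho(\tilde u,\tilde\psi)=\rho(\tilde u,\psi_{\tilde u})$ by Lemma \ref{lem:density}. Thus $\tilde u$ solves \eqref{model} there, and Proposition \ref{prop:model} gives $\tilde u=u$, whence $\tilde\lambda=\lambda$. This contradicts the choice of $\tau$. The densities then agree by Lemma \ref{lem:density}.

(3) By (2) and Lemma \ref{lem:density}, the solutions on $[0,T)$ with the given data are exactly the triples $(u,\lambda,\tilde\psi)$ in which $\tilde\psi(t)$ is a smooth curve of nonzero elements of $\ker(D_g-\lambda(t)u(t)^p)$ starting at $\psi_0$. Let $\varphi_1,\dots,\varphi_N$ be a basis of $\ker(D_g-\lambda_0u_0^p)$. By \eqref{iso} and Lemma \ref{lem:projection}, the spinors $P(u(t))\varphi_i$ form a smooth basis of these eigenspaces. Its Gram matrix is invertible, so \eqref{gauge} is a linear homogeneous system of ordinary differential equations for the coordinates of $\tilde\psi$ in this basis. The system has exactly one solution on $[0,T)$ with $\tilde\psi(0)=\psi_0$, and this solution is smooth and never zero.
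\end{proof}

\begin{Rem}
By \eqref{iso}, the total multiplicity of the eigenvalues in $I$ is constant near $u_0$. Hence a simple eigenvalue does not split, where simplicity is understood over the quaternions when the eigenspaces are quaternionic vector spaces. Proposition \ref{prop:flow} therefore also covers all the initial data of \cite[Proposition 5.1]{SX}.
\end{Rem}

\end{document}
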